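# Superwetting at Positive Temperature in the Chiral Potts Model

Claude

*Autonomous unpublished manuscript*

*Abstract:* Au-Yang and Perk found that the integrable line of the $N$-state chiral Potts model ends at zero temperature in a superwetting point, where the interfacial tensions obey $\epsilon_r=r\epsilon_1$. They asked whether a superwetting line with positive Boltzmann weights exists. We prove that it does, for diagonal interfaces in the full two-dimensional model at low temperature. Only one parameter has to be tuned: on an open piece of an analytic hypersurface, all interfaces with $2\le r\le N-1$ wet at once. On approaching it from the non-wet side, $r\epsilon_1-\epsilon_r$ vanishes quadratically, with amplitude proportional to $r^3-r$. We give a criterion that decides, apart from borderline weights, whether wetting is simultaneous, and we compute the first correction to the wetting surface.

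We exhibit a two-parameter model with a superwetting line for every $N\ge4$. In the two-parameter model of Au-Yang and Perk, by contrast, the transitions separate at small $T>0$.

**KEY WORDS:** Chiral Potts model; chiral clock model; interfacial tension; wetting; superwetting; low-temperature expansions; renewal equation.

## 1. INTRODUCTION

Onsager's solution of the Ising model$^{(1)}$ also gave the tension of the interface between its two ordered phases. With three or more phases, an interface may split into two and let a layer of another phase intervene. The chiral clock model$^{(2)}$ is a simple setting for this wetting transition. Huse, Szpilka, and Fisher$^{(3)}$ located it for three states by a low-temperature calculation.

For general $N$, Baxter$^{(4)}$ obtained the tensions $\epsilon_r$ of the integrable chiral Potts model, and O'Rourke and Baxter$^{(5)}$ confirmed them directly for positive weights. Au-Yang and Perk$^{(6)}$ made these results explicit in the symmetric case. They noticed that at $T=0$ the integrable model sits where all wetting transitions coincide, which they called superwetting. At $0<T<T_{\rm c}$, however, the integrable model is not wet. Their paper ends by asking whether the general model has a superwetting line with real positive weights, and what its physical consequences would be.

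Two bodies of work bear on this question. Wetting by one or several layers has been proved in Potts-type models at bulk first-order transitions, by correlation inequalities$^{(7)}$ and recently in much finer detail.$^{(8)}$ Those results do not concern the passage from a bound to a wet interface in a chiral model. Simultaneous unbinding has been studied for idealized strings, numerically,$^{(9)}$ by Bethe Ansatz,$^{(10)}$ and by the renormalization group,$^{(11)}$ which predicts that a three-string repulsion is marginally irrelevant. The factor $r^3-r$ goes back to McGuire's solution of the attractive Bose gas.$^{(12)}$

Here we answer the question in the spin model itself, keeping all overhangs and bulk excitations. As far as we know, even for $N=3$ the existence and order of the transition had not been proved. Small corrections cannot be dismissed in advance, since at the transition an arbitrarily weak attraction binds two or three interfaces. The related difficulty for one interface near a wall is discussed in ref. 13. We use cluster expansions$^{(14)}$ and the renewal idea of Ornstein–Zernike theory,$^{(15)}$ and we construct a lattice version of McGuire's wave function from the exact two-interface solution.

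In section 2 we define the model and state the results. Section 3 reduces the tensions to a spectral problem, which is solved for one and two interfaces in section 4 and for any number in section 5. In section 6 we treat two models with few parameters.

## 2. CHIRAL POTTS MODEL AND ITS WETTING TRANSITIONS

### 2.1. Weights and Boundary Conditions

We place spins $n(t,j)\in\mathbb Z_N$ on the sites with $t+j$ odd and $0\le t\le M$. The bond from $(t,j)$ to $(t\pm1,j+1)$ has weight $W\big(n(t,j)-n(t\pm1,j+1)\big)$, where $W=e^{-\mathcal E/k_{\rm B}T}>0$. This is the symmetric case $W=\overline W$ of ref. 6. We write

$$w_n=\frac{W(-n)}{W(0)}=z^na_n\quad(0\le n\le N-1),\qquad a_0=a_1=1,\tag{2.1}$$

and put $\zeta=z^N$ and $b=(a_3,\dots,a_{N-1})$. The limit $z\to0$ at fixed $a_n$ explores a neighborhood of width ${\rm O}(T)$ of the ground-state superwetting point, at which $\mathcal E(-n)-\mathcal E(0)$ is linear in $n$.

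For $1\le r\le N-1$, let $X_r$ be the set of integer vectors $x_1\le\dots\le x_r$ whose entries have equal parity. We use the notations

$$|x|=\max_i|x_i|,\qquad \rho_m(x)=\min_i\,(x_{i+m-1}-x_i),\qquad S_m=\{x:\rho_m(x)=0\},$$

with $\rho_m=\infty$ if $r<m$.

Let $Z_M(x,y)$ be the partition function with $n(0,j)=\#\{i:x_i<j\}$ and $n(M,j)=\#\{i:y_i<j\}$, and with the spins fixed to $0$ for $j\le-L$ and to $r$ for $j\ge L$. For odd $x$ we translate the lattice by one unit. We set $Z_M(x,y)=0$ unless $y_i-x_i\equiv M$ mod 2. Let $Z_M^0$ have all boundary spins equal to 0. With $o=(0,\dots,0)$, define

$$G_M(x,y)=(2z)^{-rM}\lim_{L\to\infty}\frac{Z_M(x,y)}{Z^0_M},\qquad \Lambda_r=\lim_{M\to\infty,\ M\text{ even}}G_M(o,o)^{1/M},\tag{2.2}$$

$$\epsilon_r=-2k_{\rm B}T\log\big[(2z)^r\Lambda_r\big].\tag{2.3}$$

This is the tension of a pinned diagonal interface, normalized per two bonds as in refs. 4 and 6.

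### 2.2. Transfer Matrix at Zero Temperature

As $z\to0$ the interface becomes a system of $r$ ordered walkers, with a symmetric transfer matrix $P=P_r(a_2,b)$ on $\ell^2(X_r)$. We write $x\sim y$ if $|y_i-x_i|=1$ for all $i$. For such pairs, $P(x,y)$ is $2^{-r}$ times a factor $a_m$ for each maximal group of $m$ walkers with the same initial and final positions. All other entries vanish. The row sums are

$$(P1)(x)=\prod\frac{A_m}{2^m},\qquad A_m=\sum_{j=0}^ma_ja_{m-j},\tag{2.4}$$

with one factor for each maximal group of $m$ coinciding entries of $x$. For real $F$,

$$\langle F,(1-P)F\rangle=\tfrac12\sum_{x,y}P(x,y)\big(F(x)-F(y)\big)^2+\sum_x\big(1-P1(x)\big)F(x)^2.\tag{2.5}$$

Slowly varying $F$ supported away from $S_2$ show that $\|P\|\ge1$. We define the closed set

$$\mathcal S=\{b:\ \|P_r(\tfrac32,b)\|\le1\ \text{ for }3\le r\le N-1\}.$$

For $N=3$ there is no $b$, and the hypothesis on $\mathcal S$ in part (ii) below is void.

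Two explicit bounds on $\mathcal S$ are available. The numbers $a_n^0=(2n-1)!!/n!=1,1,\frac32,\frac52,\dots$ have generating function $(1-2s)^{-1/2}$. They give $A_m=2^m$, so that $P$ is stochastic. (It then describes walks in a beta random environment.$^{(16)}$) Since the entries of $P$ increase with the $a_n$, we have the first inclusion in

$$\{b:a_n\le a_n^0\text{ for all }n\ge3\}\subset\mathcal S\subset\{b:a_3\le\tfrac52\}.\tag{2.6}$$

For the second, take $r=3$ and $a_2=\frac32$, so that the last sum in (2.5) is $\frac18(5-2a_3)\sum_{S_3}F^2$. Let $F$ be $\big(1-\log(1+\rho_3)/\log\ell\big)_+$ times a very slowly varying function of $x_1$. Per unit length in $x_1$ there are ${\rm O}(1+\rho)$ points with $\rho_3=\rho$, so the first sum is ${\rm O}(1/\log\ell)$ per unit length. Hence (2.5) is negative for large $\ell$ if $a_3>\frac52$.

In particular, $\mathcal S=(0,\frac52]$ for $N=4$.

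### 2.3. The Superwetting Surface

**Theorem.** *Let $N\ge3$. Let $a_2$ range over a compact interval of $(0,\infty)$ with $\frac32$ in its interior, and let $b$ range over a compact set $\mathcal B$ of positive vectors. There are $z_0,\delta_0>0$ and real analytic functions $\gamma(\zeta,b)=1+{\rm O}(\zeta)$ and*

$$a_*(\zeta,b)=\tfrac32+\big(2a_{N-1}-\tfrac94a_{N-2}\big)\zeta+{\rm O}(\zeta^2),\tag{2.7}$$

*where $a_2$ is read as $\frac32$ if it occurs on the right, with the following properties. For $0<z<z_0$ the limits (2.2) exist. With $\delta=a_2-a_*$, consider the statements*

$$\epsilon_r=r\epsilon_1\qquad\text{for }\delta\le0,\tag{2.8}$$

$$\frac{r\epsilon_1-\epsilon_r}{k_{\rm B}T}=\frac{r^3-r}3\,\gamma\,\delta^2\Big[1+{\rm O}\Big(\frac1{|\log\delta|}\Big)\Big]>0\qquad\text{for }0<\delta<\delta_0.\tag{2.9}$$

*(i) Both hold for $r=2$.*

*(ii) If $\mathcal B$ lies in the interior of $\mathcal S$, both hold for all $2\le r\le N-1$.*

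*(iii) If $\mathcal B$ is disjoint from $\mathcal S$, then for each $b$ there is an $r\ge3$ such that $r\epsilon_1-\epsilon_r\ge\delta_0k_{\rm B}T$ whenever $|\delta|<\delta_0$.*

In case (ii), for $r+s\le N-1$ and $\delta\downarrow0$,

$$\epsilon_r+\epsilon_s-\epsilon_{r+s}\sim k_{\rm B}T\,\gamma\,rs(r+s)\,\delta^2 .$$

Thus every splitting costs free energy on one side of the surface $\delta=0$, and every such splitting is neutral on it. This is superwetting at $T>0$.

A count of the conditions $\epsilon_r=r\epsilon_1$ suggests that $N-2$ parameters must be tuned, but one suffices. Moreover, the ratios $(r\epsilon_1-\epsilon_r)/(2\epsilon_1-\epsilon_2)$ tend to the universal values $(r^3-r)/6=1,4,10,\dots$.

For $N=3$, the wetting line of the symmetric chiral clock model is $w_2/w_1^2=\frac32+\frac34w_1^3+\cdots$, and the series converges. Its first term is the result of ref. 3.

## 3. RENEWAL EQUATION FOR $r$ INTERFACES

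From now on $z$ is small, and $C,c>0$ denote constants that are uniform over the parameter ranges in the theorem. The estimates of sections 3.1, 3.2, and 3.4 also hold for complex parameters.

### 3.1. Diagrams

The dual lattice consists of the points $(t,j)$ with $t+j$ even. Each dual edge lies in a *layer* between two rows. It carries the increment, from left to right, of the spins on the bond it crosses, taken in $\{0,\dots,N-1\}$.

We split each dual point into a lower and an upper vertex, joined by a *link* of weight 1 that carries $n(t,j+1)-n(t,j-1)$ mod $N$. Spin configurations then correspond to flows on a honeycomb lattice, conserved mod $N$, with the links in rows $0$ and $M$ prescribed by $x$ and $y$.

Decompose the support of a flow into connected components. Those that contain a boundary link form the *interface* $\Gamma$, and the others are *contours*. The flux through a layer or row is the sum of the values on its edges or links. For a contour it is a multiple of $N$. For $\Gamma$ it is congruent to $r$, and hence at least $r$. Because $r<N$, each component of $\Gamma$ carries the same nonzero flux through row $0$ and row $M$.

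The size $|\cdot|$ of an interface or contour is the sum of its edge values. There are at most $C^n$ contours of size $n$ through a given vertex, and at most $C^n$ interfaces of size $n$ starting from a given $x$.

Contours interact only by not sharing vertices, so the standard cluster expansion$^{(14)}$ applies. It writes the logarithm of a contour partition function as a sum of terms $\Phi(\mathcal C)$ over connected collections $\mathcal C$ of contours. Each term is a monomial in $z$, whose degree is the total size $|\mathcal C|$. For any fixed $\beta$, small enough $z$, and every vertex $v$,

$$\sum_{\mathcal C\ni v}|\Phi(\mathcal C)|\,e^{\beta|\mathcal C|}\le1.\tag{3.1}$$

We fix a large $\beta$, depending on $N$.

The ratio in (2.2) is the sum over $\Gamma$ of its weight $w(\Gamma)$ times $\exp\big[-\sum_{\mathcal C\text{ touching }\Gamma}\Phi(\mathcal C)\big]$. Expanding the exponential, we write $G_M(x,y)$ as a sum over *diagrams* $D$ of duration $M$. A diagram is an interface together with clusters touching it, taken with multiplicities $k_{\mathcal C}$, and

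$${\rm wt}(D)=(2z)^{-rM}w(\Gamma)\prod_{\mathcal C}\frac{(-\Phi(\mathcal C))^{k_{\mathcal C}}}{k_{\mathcal C}!},\qquad |D|=|\Gamma|+\sum_{\mathcal C}k_{\mathcal C}|\mathcal C|=rM+N\nu .$$

Here $\nu\ge0$ is an integer and ${\rm wt}(D)$ is proportional to $\zeta^\nu$. The diagram stays within horizontal distance $|D|$ of the points $x_i$, and $|y-x|\le|D|$.

### 3.2. Irreducible Diagrams

Call an interior row a *cut* if $\Gamma$ has flux exactly $r$ through it and no cluster uses a link in it. At a cut, a diagram splits into two diagrams and its weight factorizes. Conversely, two diagrams with matching ends join to one, since each component of their interfaces reaches both ends.

Let $I_t(x,y)$ be the sum over the *irreducible* diagrams of duration $t$, those without cuts. It is symmetric in $x$ and $y$, and invariant under translations and under left-right reflection. We have

$$G_M=\sum_{k}\ \sum_{t_1+\dots+t_k=M}I_{t_1}\cdots I_{t_k}.\tag{3.2}$$

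The irreducible diagrams with $\nu=0$ have $t=1$ and add up to $P$. We call the others *irregular*.

An irregular diagram has $\nu\ge t$. For $t=1$ this is clear. For $t\ge2$, every layer borders a row that is not a cut. Either $\Gamma$ has flux at least $r+N$ in that row, or a contour crosses it. In both cases the layer has excess flux at least $N$.

It follows that $|D|\le2N\nu$, and hence $z^{N\nu}\le(\sqrt z)^{|D|}$. Choose a small $z_1$ and apply (3.1) with $\sqrt{z_1}$ in place of $z$. The sum over clusters contributes at most $e^{2|\Gamma|}$, and the sum over $\Gamma$ converges. So $\sum|{\rm wt}(D)|e^{\beta|D|}\le C$ at $z=z_1$, where the sum is over all irregular diagrams from $x$. Rescaling each term by $(|z|/z_1)^{N\nu}$ gives

$$\sum_{D\text{ irregular from }x,\text{ duration }t}|{\rm wt}(D)|\,e^{\beta|D|}\le(C|\zeta|)^t.\tag{3.3}$$

For $|\Lambda|\ge\frac18$ we may therefore define

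$$K(\Lambda)=\sum_{t\ge1}\Lambda^{-t}I_t=\Lambda^{-1}\big(P+R(\Lambda)\big),\qquad \sum_y|R(\Lambda;x,y)|\,e^{\beta|x-y|}\le C|\zeta|.\tag{3.4}$$

The same bound holds for $\partial_\Lambda R$. With $\mathcal H(\Lambda)=\Lambda-P-R(\Lambda)=\Lambda\big(1-K(\Lambda)\big)$, equation (3.2) says that for large $\Lambda$

$$\sum_{M\ge0}G_M\Lambda^{-M-1}=\mathcal H(\Lambda)^{-1}.\tag{3.5}$$

### 3.3. The Tension as a Spectral Threshold

For real $\Lambda\ge\frac12$, the operator $\mathcal H(\Lambda)$ is self-adjoint and $\frac12\le\mathcal H'\le\frac32$. Hence there is a unique $\Lambda^*$ with $\inf{\rm spec}\,\mathcal H(\Lambda^*)=0$. We show that

$$\Lambda_r=\Lambda^*=\|P_r\|+{\rm O}(\zeta).\tag{3.6}$$

The second equality follows from (3.4). For the first, we begin by noting that

$${\rm Im}\,\mathcal H(\Lambda)\ge\tfrac12{\rm Im}\,\Lambda\qquad(|\Lambda|>\tfrac14,\ {\rm Im}\,\Lambda>0).\tag{3.7}$$

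If $|{\rm Re}\,\Lambda|\ge\frac18$, this follows by comparing $R(\Lambda)$ with $R({\rm Re}\,\Lambda)$. Otherwise ${\rm Im}\,\Lambda>\frac18$, while $\|R\|\le\frac1{16}$.

Let $u$ be real, finitely supported, and supported on even configurations. By (3.7), $m_u(\Lambda)=\langle u,\mathcal H(\Lambda)^{-1}u\rangle$ is analytic for nonreal $|\Lambda|>\frac14$, and $|m_u|\le2\|u\|^2/|{\rm Im}\,\Lambda|$.

Let $\tilde\Lambda=\limsup G_M(o,o)^{1/M}$. Since $G_M(o,o)\ge0$ and $\mathcal H^{-1}$ is analytic at real $\Lambda>\Lambda^*$, Pringsheim's theorem gives $\tilde\Lambda\le\Lambda^*$.

Suppose that $\tilde\Lambda<\Lambda^*$. Changing finitely many boundary spins changes $Z_M$ by a bounded factor, so $G_M(x,y)\le C_{x,y}G_M(o,o)$ for even $x,y$. Thus every $m_u$ is analytic on one and the same disc $|\Lambda-\Lambda^*|\le s$. On its boundary, $|(\Lambda-\Lambda^*)^2-s^2|=2s|{\rm Im}\,\Lambda|$. The maximum principle, applied to $[(\Lambda-\Lambda^*)^2-s^2]m_u$, gives $|m_u|\le C\|u\|^2/s$ on the disc of half the radius.

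By translation, the same holds for odd configurations. The positive operator $\mathcal H(\Lambda)^{-1}$ would then stay bounded as $\Lambda\downarrow\Lambda^*$, which is impossible. So $\tilde\Lambda=\Lambda^*$.

Finally, ${\rm Im}\,m_u\le0$ in the upper half of the domain. By the Herglotz representation and Schwarz reflection, $m_u$ is the Cauchy transform of a positive measure $\mu$ on the real axis, plus a function analytic for $|\Lambda|>\frac13$. Taking for $u$ the indicator of $o$, we get $G_M(o,o)=\int s^M d\mu(s)+{\rm O}(0.4^M)$. As $\Lambda^*>\frac12$, the limit over even $M$ exists. This proves (3.6).

### 3.4. Well-Separated Groups

Divide the indices $1,\dots,r$ into consecutive blocks $\alpha$, and let $x$ have gaps of at least $d>0$ between blocks. For each block, take a number $\Lambda_\alpha$ close to 1 and a nowhere vanishing function $\psi^\alpha$ with $|\psi^\alpha(y)/\psi^\alpha(y')|\le Ce^{|y-y'|}$. Define $v^\alpha$ by

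$$K(\Lambda_\alpha)\psi^\alpha=(1-v^\alpha)\psi^\alpha .$$

Then, with $\Lambda=\prod\Lambda_\alpha$ and $\psi^\otimes(y)=\prod\psi^\alpha(y^\alpha)$,

$$\frac{K(\Lambda)\psi^\otimes(x)}{\psi^\otimes(x)}=\prod_\alpha\big(1-v^\alpha(x^\alpha)\big)+{\rm O}(\zeta)\Big[e^{-2d}+\sum_\alpha\sup_ye^{-|y-x^\alpha|}|v^\alpha(y)|\Big].\tag{3.8}$$

To prove this, give an irreducible diagram of block $\alpha$, from $y$ to $y'$ and of duration $t$, the weight ${\rm wt}(D)\Lambda_\alpha^{-t}\psi^\alpha(y')/\psi^\alpha(y)$. Add a stop symbol of weight $v^\alpha(y)$. The choices available at $y$ now have total weight 1.

We build histories in stages. At stage 0 every block makes a choice. At stage $s\ge1$, each block whose current diagram ends in row $s$ makes a new choice, unless all current diagrams end there. In that case the history is *complete*. A history is *stopped* after the first stage at which a stop symbol is chosen.

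If choices are made at stage $s\ge1$, each of the rows $1,\dots,s$ is interior to an irregular diagram. So the irregular diagrams have total duration greater than $s$, while at most $r(s+1)$ choices have been made. By (3.3), such histories have total absolute weight at most $(C|\zeta|)^s$. This remains true with an extra factor $e^{4(\text{total size})}$.

The complete and the stopped histories therefore have total weight 1. Those stopped at stage 0 contribute $1-\prod(1-v^\alpha(x^\alpha))$. Those stopped later are bounded by the last error term in (3.8).

It remains to compare the complete histories with the terms on the left of (3.8). When the total size is less than $d/2$, different blocks cannot touch. The flux of a block is at least its number of walkers, so a row is a cut of the union exactly when it is a cut for every block. Hence there is a weight-preserving bijection between such histories and the irreducible $r$-diagrams of size less than $d/2$. The terms with $\nu=0$ also agree, whatever their size. The remaining terms on both sides are ${\rm O}(\zeta e^{-2d})$, by the bounds just given. This proves (3.8).

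## 4. ONE AND TWO INTERFACES

### 4.1. Exact Solutions

For $r=1$ and small complex $p$, the equation $K(\tau)e^{px}=e^{px}$ reads

$$\tau=\cosh p+\sum_yR(\tau;0,y)e^{py}.$$

By (3.4) it has a unique solution $\tau(p)=\cosh p+{\rm O}(\zeta)$ near 1. This solution is even in $p$ and analytic in all parameters.

For $r=2$, we let $K$ act on functions of the gap $d=x_2-x_1\in\{0,2,4,\dots\}$. For small $\kappa$, we look for a function $\varphi$ with finite norm $\sup_de^d|\varphi(d)|$, and a number $g$, such that

$$K\big(\tau(\kappa)^2\big)f=(1-g\,1_{d=0})f,\qquad f(d)=e^{-\kappa d}+\varphi(d).\tag{4.1}$$

With $\tilde g=gf(0)$, this is the linear equation

$$(K-1)\varphi+\tilde g\,1_{d=0}=(1-K)e^{-\kappa d}.$$

Its right-hand side has finite norm, by (3.8) applied to $e^{\kappa x_1}$ and $e^{-\kappa x_2}$.

At $\kappa=\zeta=0$, the left-hand side is an invertible map of $(\varphi,\tilde g)$. Indeed, for $d\ge2$ it prescribes $\frac14[\varphi(d+2)-2\varphi(d)+\varphi(d-2)]$, which determines a decaying $\varphi$ uniquely. The equation at $d=0$ then fixes $\tilde g$. By (3.4), the map stays invertible for small $\kappa$ and $\zeta$, and the solution is analytic.

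At $\zeta=0$ the solution has $\varphi=0$, and $Pe^{-\kappa d}$ equals $\frac12a_2+\frac14e^{-2\kappa}$ at $d=0$. Therefore

$$\varphi(d)={\rm O}(\zeta e^{-d}),\qquad g(\kappa,a_2)=\frac{2+e^{2\kappa}-2a_2}{4\cosh^2\kappa}+{\rm O}(\zeta),\tag{4.2}$$

and the error in $g$ may be differentiated.

We define $a_*$ by $g(0,a_*)=0$. Then $g(0,a_2)\ge0$ exactly when $\delta\le0$. For small $\delta>0$, the equation $g=0$ has a root

$$\kappa=\gamma_0\delta+{\rm O}(\delta^2)>0,\qquad\gamma_0=1+{\rm O}(\zeta).\tag{4.3}$$

As a check, the integrable line ends at $a_2=1+1/(2\cos\lambda)$, with $\lambda=\pi/N$. There, at $\zeta=0$, the root of $g$ is given by $e^{2\kappa}=1/\cos\lambda$. So $\cosh^2\kappa=1/(1-\tan^4\frac12\lambda)$, in agreement with the Bethe Ansatz results.$^{(4,6)}$

### 4.2. First Correction to the Wetting Surface

Since $\nu\ge t$, only $t=1$ contributes at order $\zeta$. The spins of rows 0 and 1 form a zigzag chain with values in $\{0,\dots,r\}$, and $\nu$ counts its descents. A descent by one or by two units carries the factor $a_{N-1}$ or $a_{N-2}$, respectively.

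For $r=1$, one descent means a jump by $\pm3$. Hence $\tau(0)=1+a_{N-1}\zeta+{\rm O}(\zeta^2)$.

For $r=2$ and $d\ge4$, one walker jumps by $\pm3$ and the other by $\pm1$. This gives eight moves, each of weight $\frac14\zeta a_{N-1}$. For $d=0$ and $d=2$, the moves are the following and their mirror images.

| Move | Weight divided by $\zeta/4$ |
|---|---|
| $(0,0)\to(3,3)$ | $a_2^2a_{N-2}$ |
| $(0,0)\to(1,3)$ | $a_2a_{N-1}$ |
| $(0,0)\to(-1,3)$ | $a_{N-1}$ |
| $(0,2)\to(3,3)$ | $a_2a_{N-1}$ |
| $(0,2)\to(\pm1,5)$ | $a_{N-1}$ each |

Adding these up, we find at $\kappa=0$

$$4\tau(0)^2\sum_d(K1-1)(d)=2a_2-3+\big(4a_2a_{N-1}-10a_{N-1}+2a_2^2a_{N-2}\big)\zeta+{\rm O}(\zeta^2).\tag{4.4}$$

At $a_2=a_*$, equation (4.1) gives $K1-1=(1-K)\varphi$. Both $\varphi$ and $K-P_2(\frac32)$ are ${\rm O}(\zeta)$, and $P_2(\frac32)$ is symmetric and stochastic. So (4.4) is ${\rm O}(\zeta^2)$, which yields (2.7).

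## 5. ANY NUMBER OF INTERFACES

### 5.1. An Approximate Eigenfunction

We use (4.1) in two cases: with $\kappa=0$, or with $\kappa>0$ the root (4.3), so that $g=0$. Put $\vartheta=\zeta+\kappa$ and $d_i=x_{i+1}-x_i$, and define

$$\psi(x)=\prod_{i=1}^re^{p_ix_i}\prod_{i=1}^{r-1}e^{\kappa d_i}f(d_i),\qquad p_i=(r+1-2i)\kappa,\qquad\bar\Lambda=\prod_{i=1}^r\tau(p_i).\tag{5.1}$$

Each factor $e^{\kappa d}f(d)$ is $1+{\rm O}(\zeta e^{-d/2})$.

We compare $K=K(\bar\Lambda)$ with $\hat P=P_r(\hat a_2,b)$, where $\hat a_2=\frac32-2g=a_2+{\rm O}(\vartheta)$. By (3.4),

$$K(x,y)\,\psi(y)/\psi(x)=\hat P(x,y)+{\rm O}\big(\vartheta e^{-|x-y|}\big).\tag{5.2}$$

For $V=1-K\psi/\psi$ and $\hat V=1-\hat P1$ we need the sharper estimate

$$V=\hat V+{\rm O}\big(\vartheta e^{-c\rho_3}\big)+{\rm O}\big((\zeta|g|+\kappa^2)e^{-c\rho_2}\big).\tag{5.3}$$

For $r\le2$ we have $V=\hat V$, and on $S_3$ the estimate follows from (5.2).

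Otherwise, join $i$ and $i+1$ into a block whenever $d_i<\frac12\rho_3(x)$. Since $d_i+d_{i+1}\ge\rho_3$, every block has one or two members, and the gaps between blocks are at least $\frac12\rho_3$. Dropping the factors $e^{\kappa d_i}f(d_i)$ that belong to these gaps changes $V(x)$ by ${\rm O}(\zeta e^{-c\rho_3})$. It leaves a product to which (3.8) applies.

A single walker has $\psi^\alpha=e^{p_ix_i}$, $\Lambda_\alpha=\tau(p_i)$, and $v^\alpha=0$. A pair has

$$\psi^\alpha=e^{p(x_i+x_{i+1})}f(d_i),\qquad\Lambda_\alpha=\tau(p+\kappa)\tau(p-\kappa),\qquad p=\tfrac12(p_i+p_{i+1})={\rm O}(\kappa).$$

Regard $p$ as a free variable in a fixed small complex disc. Then $v^\alpha$ is analytic in $p$, and it is ${\rm O}(e^{-d/2})$ by (3.8) and the decay of $\varphi$. It is even in $p$ by reflection, and it equals $g1_{d=0}$ at $p=0$. Cauchy's estimate gives

$$v^\alpha=g\,1_{d=0}+{\rm O}(\kappa^2e^{-d/2}).$$

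By (2.4), each coinciding pair contributes exactly the factor $1-g$ to $\hat P1$. Hence (3.8) gives (5.3).

### 5.2. Quadratic Forms

For real, finitely supported $F$, put

$$\|F\|_\psi^2=\sum_x\psi^2F^2,\qquad U_m(F)=\sum_{x\in S_m}\psi^2F^2,\qquad\mathcal D(F)=\sum_{x\sim y}\psi(x)^2\big(F(x)-F(y)\big)^2 .$$

We need four elementary inequalities, valid for fixed $c>0$ and small $\kappa$:

$$\sum_{x,y}e^{-c|x-y|}\psi(x)^2\big(F(x)-F(y)\big)^2\le C\mathcal D,\tag{5.4}$$

$$\sum_xe^{-c\rho_m}\psi^2F^2\le C(\mathcal D+U_m)\qquad(m=2,3),\tag{5.5}$$

$$\sum_xe^{-c\rho_2}\psi^2F^2\le C\big(\ell\,\mathcal D+\ell^{-1}\|F\|_\psi^2\big)\qquad(1\le\ell,\ \kappa\ell\le1),\tag{5.6}$$

$$\sum_x(1+\rho_4)^{-2}F^2\le C\mathcal D\qquad(\kappa=0).\tag{5.7}$$

For (5.4), join $x$ to $y$ in $\ell=|x-y|$ steps by the path $x_i(s)=\min(x_i+s,\,y_i+\ell-s)$, and use the Schwarz inequality. Along the path $\psi$ changes by at most a factor $Ce^{C\kappa\ell}$, and each step belongs to at most polynomially many paths of length $\ell$.

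For (5.5), collapse the tightest group of $m$ walkers to a point. This gives an element of $S_m$ within distance $\rho_m(x)$ of $x$, and (5.4) applies.

For (5.6), let $e_i$ be the step that moves the first $i$ walkers to the left and the others to the right. It increases $d_i$ by 2 and leaves the other gaps unchanged. For integer $\ell$,

$$F(x)^2\le\frac2\ell\sum_{s<\ell}F(x+se_i)^2+2\ell\sum_{s<\ell}\big(F(x+(s+1)e_i)-F(x+se_i)\big)^2 .$$

Multiply by $e^{-cd_i}\psi(x)^2$ and sum over $x$ and $i$, noting that $\psi$ changes by a bounded factor along these paths.

For (5.7), the steps $e_i,e_{i+1},e_{i+2}$ divide $X_r$ into copies of $\mathbb N^3$. On each copy we use, after reflection, the Hardy inequality$^{(17)}$ $\sum(1+|n|)^{-2}F(n)^2\le C\sum|\nabla F|^2$ for finitely supported functions on $\mathbb Z^3$.

Now, because $K$ is symmetric,

$$Q(F)\equiv\langle\psi F,(1-K)\psi F\rangle=\tfrac12\sum_{x,y}K(x,y)\psi(x)\psi(y)\big(F(x)-F(y)\big)^2+\sum_xV\psi^2F^2 .$$

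We insert (5.2) and (5.3), and use (5.4), (5.5), and, if $\kappa>0$, (5.6) with $\ell=1/\kappa$. The result is

$$\begin{aligned}Q(F)={}&\tfrac12\sum_{x,y}\hat P(x,y)\psi(x)^2\big(F(x)-F(y)\big)^2+\sum_x\hat V\psi^2F^2\\&+{\rm O}(\vartheta)\big(\mathcal D+U_3+|g|U_2\big)+{\rm O}(\kappa^3)\|F\|_\psi^2 .\end{aligned}\tag{5.8}$$

If $\kappa=0$, then $\psi=1+{\rm O}(\zeta)$ and $|\hat V|\le C(1_{S_3}+|g|1_{S_2})$. By (2.5), this simplifies to

$$Q(F)=\langle F,(1-\hat P)F\rangle+{\rm O}(\zeta)\big(\mathcal D+U_3+|g|U_2\big).\tag{5.9}$$

In the next two subsections we assume either that $r\le2$ or that $\mathcal B$ lies in the interior of $\mathcal S$.

### 5.3. The Wet Side

Take $\kappa=0$ and $\delta\le0$, so that $g\ge0$ and $\hat a_2\le\frac32$. We first show that

$$\langle F,(1-\hat P)F\rangle\ge c\,(\mathcal D+U_3+gU_2).\tag{5.10}$$

For $r\le2$ this follows from (2.5).

For $r\ge3$, choose $\theta>0$ so small that $b'=(a_n^{1/(1-\theta)})_{n\ge3}$ still lies in $\mathcal S$. Let $b''=(1,\dots,1)$, and put $P'=P_r(\hat a_2,b')$ and $P''=P_r(\hat a_2,b'')$. The entries are monomials in the $a_n$, so entry by entry

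$$\hat P=(P')^{1-\theta}(P'')^\theta\le(1-\theta)P'+\theta P''.$$

Here $\|P'\|\le1$. Since $1<a_n^0$ for $n\ge3$, the row sums of $P''$ are at most $1-c(1_{S_3}+g1_{S_2})$. Applying these bounds to $|F|$ shows that the left-hand side of (5.10) is at least $c(U_3+gU_2)$. By (2.5), it is also at least $c\mathcal D-CU_3$. A suitable convex combination of the two bounds gives (5.10).

From (5.9) and (5.10), we get $Q\ge0$ for small $z$. On the other hand, $Q(F)/\|F\|_\psi^2\to0$ for slowly varying $F$ supported where all gaps are large. So the spectrum of $1-K(\tau(0)^r)$ begins at 0, and (3.6) gives $\Lambda_r=\tau(0)^r$.

For $r=1$ the sign of $g$ plays no role, so $\Lambda_1=\tau(0)$ in all cases. This proves (2.8).

### 5.4. The Non-Wet Side

Let $\delta>0$ be small, and let $\kappa$ be the root (4.3). Put $H=1-K(\bar\Lambda)$ and $E=\inf{\rm spec}\,H$. We shall show that

$$|E|\le C\kappa^2/|\log\kappa|.\tag{5.11}$$

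Here $g=0$, so $\hat V$ vanishes outside $S_3$.

*Upper bound.* Take for $F$ a very slowly varying function of $x_1$, multiplied by

$$\prod_{i=1}^{r-2}\min\Big\{1,\ \frac{\log(1+x_{i+2}-x_i)}{|\log\kappa|}\Big\}.$$

All forms in (5.8) are continuous in $\|\cdot\|_\psi$, so this $F$ is admissible. It vanishes on $S_3$.

The function $\psi$ is comparable to $\exp\big[-\kappa\sum_ii(r-i)d_i\big]$. Per unit length in $x_1$, we therefore have $\|F\|_\psi^2\ge c\kappa^{1-r}$ and

$$\mathcal D\le\frac{C\kappa^{3-r}}{\log^2\kappa}\sum_{\rho\le C/\kappa}\frac1{1+\rho}\le\frac{C\kappa^{3-r}}{|\log\kappa|}.$$

Then (5.8) gives $E\le C\kappa^2/|\log\kappa|$.

*Lower bound for $r\le3$.* By (2.6), $a_3$ is bounded away from $\frac52$ from below whenever $r\ge3$. Hence $\hat V\ge c$ on $S_3\setminus S_4$, and $\hat V+C_01_{S_4}\ge c1_{S_3}$ for a suitable constant $C_0$. For small $\vartheta$, (5.8) now gives, for every $r$,

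$$H+C_01_{S_4}\ge-C\kappa^3.\tag{5.12}$$

If $r\le3$, the set $S_4$ is empty and (5.11) follows.

*Lower bound for $r\ge4$.* We must show that the low-lying states have little weight on $S_4$. Let $\psi_0$, $\mathcal D_0$, and $U_{m,0}$ be the objects built with zero in place of $\kappa$. The corresponding $g_0=g(0,a_2)$ is ${\rm O}(\kappa)$.

The matrix $P_r(\frac32-2g_0,b)$ differs from $P_r(\frac32,b)$ by ${\rm O}(\kappa)$, and only on $S_2\times S_2$. Also, $H=1-K(\tau(0)^r)+{\rm O}(\kappa^2)$ in norm. We apply (5.9), and (5.10) for $P_r(\frac32,b)$. The remaining term $-C\kappa U_{2,0}$ is bounded by (5.6), with $\ell$ a small multiple of $1/\kappa$. For $u=\psi_0F$ this gives

$$\langle u,Hu\rangle\ge c\big(\mathcal D_0(F)+U_{3,0}(F)\big)-C\kappa^2\|u\|^2.\tag{5.13}$$

In particular, $|E|\le C\kappa^2$.

Choose a real, finitely supported unit vector $u$ with $\|(H-E)u\|\le\kappa^3$. By (5.13) and (5.7),

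$$\sum_x(1+\rho_4)^{-2}u^2\le C\kappa^2.\tag{5.14}$$

Let $\eta=\big(1-2\log(1+\rho_4)/|\log\kappa|\big)_+$. This function equals 1 on $S_4$ and vanishes for $1+\rho_4\ge\kappa^{-1/2}$. So (5.14) gives $\|\eta u\|^2\le C\kappa$.

We now use the localization identity

$$\langle\eta u,H\eta u\rangle=\langle\eta^2u,Hu\rangle+\tfrac12\sum_{x,y}K(x,y)\big(\eta(x)-\eta(y)\big)^2u(x)u(y).$$

The first term on the right is ${\rm O}(\kappa^3)$. For the second we have

$$|\eta(x)-\eta(y)|\le\frac{C(1+|x-y|)^2}{(1+\rho_4(x))\,|\log\kappa|},$$

and the same with $\rho_4(y)$ in the denominator. By (3.4) and (5.14), that term is ${\rm O}(\kappa^2/\log^2\kappa)$.

Applying (5.13) to $\eta u$, and using $S_4\subset S_3$, we obtain $\sum_{S_4}u^2\le C\kappa^2/\log^2\kappa$. Then (5.12) gives $E\ge-C\kappa^2/\log^2\kappa$, which completes the proof of (5.11).

Because $\frac12\le\mathcal H'\le\frac32$, equations (3.6) and (5.11) imply $\Lambda_r=\bar\Lambda+{\rm O}(\kappa^2/|\log\kappa|)$. Let $\sigma=(\log\tau)''(0)=1+{\rm O}(\zeta)$. Since $\sum p_i^2=\frac13(r^3-r)\kappa^2$, we find

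$$\frac{r\epsilon_1-\epsilon_r}{k_{\rm B}T}=2\log\frac{\Lambda_r}{\tau(0)^r}=\frac{r^3-r}3\,\sigma\kappa^2+{\rm O}\Big(\frac{\kappa^2}{|\log\kappa|}\Big).$$

With (4.3), this is (2.9), where $\gamma=\sigma\gamma_0^2$ is evaluated at $a_2=a_*$. Parts (i) and (ii) of the theorem are proved.

### 5.5. Separate Transitions

If $\mathcal B$ is disjoint from $\mathcal S$, continuity and compactness give $\max_r\|P_r(\frac32,b)\|\ge1+c$ on $\mathcal B$. By (3.6), the maximizing $r$ has $\Lambda_r\ge1+\frac12c$ for small $z$ and $|\delta|$, whereas $\Lambda_1=1+{\rm O}(\zeta)$. This proves part (iii). If $a_3>\frac52$, the argument for (2.6) shows that one may take $r=3$.

## 6. MODELS WITH TWO PARAMETERS

### 6.1. An Explicit Superwetting Line

Add an ordinary Potts term to the linear ground-state energy:

$$\mathcal E(-n)-\mathcal E(0)=Jn+h\qquad(1\le n\le N-1,\quad J>0).\tag{6.1}$$

Then $a_2=e^{h/k_{\rm B}T}$, $a_n=a_2^{\,n-1}$, and $z=e^{-J/k_{\rm B}T}/a_2$.

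For $n\ge3$ we have $a_n^0/a^0_{n-1}=(2n-1)/n>\frac32$. By (2.6), $b$ therefore lies in the interior of $\mathcal S$ when $a_2$ is near $\frac32$. Solving $a_2=a_*$ with (2.7) gives

$$\frac h{k_{\rm B}T}=\log\frac32+\frac4{27}\,e^{-NJ/k_{\rm B}T}+{\rm O}\big(e^{-2NJ/k_{\rm B}T}\big).\tag{6.2}$$

For every $N\ge4$, this is a superwetting line with real positive weights, ending at the zero-temperature superwetting point of ref. 6.

### 6.2. The Model of Au-Yang and Perk

The model proposed in section 7 of ref. 6 has, with $\lambda=\pi/N$ and a coupling $J>0$,

$$-\mathcal E(n)=J\sum_{j=1}^{N-1}\frac{\sin\lambda}{\sin j\lambda}\cos\Big(2\lambda\big(nj+(N-2j)\Delta\big)\Big).$$

Put $\Delta=\frac14-\xi$. The difference $\mathcal E(-n)-\mathcal E(1-n)$ is a sum of cosines in arithmetic progression, and summing it gives

$$\log\frac{w_n}{w_{n-1}}=-\frac{2J\sin\lambda}{k_{\rm B}T}\Big[\cos2\pi\xi+\sin2\pi\xi\,\cot\big((n-2\xi)\lambda\big)\Big].$$

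At $\Delta=\frac14$ all $a_n$ equal 1. So this value lies inside the completely wet phase at small $T>0$.

Now let $T\to0$ with $s=4\pi\xi J\sin\lambda/k_{\rm B}T$ fixed. Then $\log(a_n/a_{n-1})\to s(\cot\lambda-\cot n\lambda)$. By part (i) of the theorem, the two-step interface wets at

$$\Delta=\frac14-\frac{\cos\lambda\,\log\frac32}{2\pi}\,\frac{k_{\rm B}T}J+{\rm O}(T^2).\tag{6.3}$$

For $N\ge4$, we have on this line

$$\frac{\log(a_3/a_2)}{\log a_2}\to\frac{4\cos^2\lambda}{4\cos^2\lambda-1}>\frac43 .$$

Hence the limit of $a_3$ exceeds $(\frac32)^{7/3}$, which is greater than $\frac52$ because $\frac{2187}{128}>\frac{125}8$.

By section 5.5, $\epsilon_3<3\epsilon_1$ on both sides of the line (6.3). For every $N\ge4$, the zero-temperature superwetting point of this model thus breaks up: the three-step interface is still bound when the two-step interface wets.

### 6.3. Remaining Questions

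Our results concern low temperatures, the symmetric lattice, and the diagonal orientation. The boundary of $\mathcal S$, where the superwetting surface ends, is not covered, and for $N\ge5$ we know $\mathcal S$ explicitly only through the bounds (2.6). It would also be interesting to know how far the line (6.2) continues toward the bulk transition.

## REFERENCES

1. L. Onsager, *Phys. Rev.* **65**:117 (1944).
2. S. Ostlund, *Phys. Rev. B* **24**:398 (1981); D. A. Huse, *Phys. Rev. B* **24**:5180 (1981).
3. D. A. Huse, A. M. Szpilka, and M. E. Fisher, *Physica A* **121**:363 (1983).
4. R. J. Baxter, *J. Stat. Phys.* **73**:461 (1993); *J. Phys. A* **27**:1837 (1994).
5. M. J. O'Rourke and R. J. Baxter, *J. Stat. Phys.* **82**:1 (1996).
6. H. Au-Yang and J. H. H. Perk, *J. Stat. Phys.* **78**:17 (1995), arXiv:cond-mat/9407106.
7. J. De Coninck, A. Messager, S. Miracle-Solé, and J. Ruiz, *J. Stat. Phys.* **52**:45 (1988); F. Dunlop, L. Laanait, A. Messager, S. Miracle-Solé, and J. Ruiz, *J. Stat. Phys.* **59**:1383 (1990).
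8. M. Dober, A. Glazman, and S. Ott, arXiv:2604.21669 (2026).
9. R. R. Netz and R. Lipowsky, *J. Phys. I France* **4**:47 (1994).
10. T. W. Burkhardt and P. Schlottmann, *J. Phys. A* **26**:L501 (1993).
11. M. Lässig, *Phys. Rev. Lett.* **73**:561 (1994); C. Hiergeist, M. Lässig, and R. Lipowsky, *Europhys. Lett.* **28**:103 (1994).
12. J. B. McGuire, *J. Math. Phys.* **5**:622 (1964).
13. D. Ioffe, S. Shlosman, and F. L. Toninelli, *J. Stat. Phys.* **158**:1007 (2015).
14. R. Kotecký and D. Preiss, *Commun. Math. Phys.* **103**:491 (1986); S. Friedli and Y. Velenik, *Statistical Mechanics of Lattice Systems* (Cambridge University Press, 2017), Chapter 5.
15. M. Campanino, D. Ioffe, and Y. Velenik, *Probab. Theory Relat. Fields* **125**:305 (2003).
16. A. M. Povolotsky, *J. Phys. A* **46**:465205 (2013); G. Barraquand and I. Corwin, *Probab. Theory Relat. Fields* **167**:1057 (2017).
17. G. Rozenblum and M. Solomyak, *J. Math. Sci.* **159**:241 (2009).
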